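# Exact threshold for spin-orbital synchronization of an electron in a magnetically driven double quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the damped classical motion of an electron in a double quantum dot, driven by a magnetic field through the spin-orbit coupling. We find the necessary and sufficient condition for the spin to synchronize the orbital motion, without averaging and with the back-action on the spin retained. Up to a critical coupling $\alpha_c$, no magnetic field can do so. Above it, a periodic train of $\pi$ pulses locks almost every trajectory to one periodic orbit. For every damping rate $\gamma$, barrier height and electron mass, $0.4\,\gamma d<\alpha_c<0.6\,\gamma d$, where $2d$ is the distance between the dots. For equidistant pulses we also obtain an infinite sequence of Arnold tongues and, at strong damping, a closed-form tongue for all pulse rates.

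## I. Introduction

A dissipative oscillator is synchronized by an external signal when it forgets its initial state and follows the signal [1]. For weakly forced limit cycles, the waveforms that achieve this can be optimized by phase reduction [2]. A bistable system poses a further difficulty, because the signal must also erase the memory of the initial well. Unbounded noise does this for overdamped motion [3]. For a bounded signal one expects a threshold.

An electron in a double quantum dot is a natural example. Spin-orbit (SO) coupling lets an electric field rotate the spin [4,5], and it also lets a magnetic field move the charge. In the second case the signal is a spin component, which stays bounded however strong the field is.

Chotorlishvili, Sherman, Toklikishvili, Komnik and Berakdar [6] proposed to synchronize the spin and the orbit in this way. They replaced the spin by a prescribed cosine, averaged the resulting Duffing equation, and obtained an Arnold tongue from the merging of stationary amplitudes. Their ansatz has zero mean displacement. It therefore omits motion within one dot and cannot decide whether the initial state is forgotten. A companion paper [7] treats chaos in the undamped model.

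The double-well oscillator itself has been studied extensively. Its periodic responses to harmonic forcing have been mapped numerically [8,9], and its symmetry-restoring transition has been analyzed in the overdamped case [10,11]. Escape from a well under bounded forcing has been computed by means of control sets [12]. To our knowledge, no necessary and sufficient synchronization condition is available at arbitrary damping.

We derive such a condition here. We will show that: (i) a synchronizing field exists if and only if the SO coupling exceeds the root $\alpha_c$ of Eq. (12) below; (ii) this root always lies within 20% of $\gamma d/2$; and (iii) for equidistant pulses the Arnold tongues can be found exactly in the limits of long intervals and of strong damping. We borrow the clock escapement [13], the Liénard–Filippov comparison variables [14], and the device of following a kick by a long relaxation [15].

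## II. Theoretical model

We use the Hamiltonian of Ref. [6] with an arbitrary magnetic field,

$$
H=\frac{P_x^2}{2m}+U_0\left[\frac{x^4}{d^4}-\frac{2x^2}{d^2}\right]+\alpha P_x\sigma^x+\frac{\mu_Bg}{2}\,\mathbf B(t)\cdot\boldsymbol\sigma . \tag{1}
$$

As in that work, the motion is classical, $\boldsymbol\sigma$ is a unit vector, friction with rate $\gamma>0$ acts on the velocity, and thermal activation is neglected. We measure length in $d$, time in $\omega_0^{-1}=(md^2/4U_0)^{1/2}$, and $\alpha>0$ in $\omega_0d$. Then

$$
\dot x=v=p+\alpha\sigma^x,\qquad \dot p=f(x)-\gamma v,\qquad 
\dot{\boldsymbol\sigma}=[\mathbf b(t)+\kappa p\,\mathbf e_x]\times\boldsymbol\sigma . \tag{2}
$$

Here $f=x-x^3=-V'$, $V=(x^2-1)^2/4$, and $\mathbf b$ is the scaled field. The constant $\kappa\propto\alpha$ describes the back-action of the orbit on the spin. Eliminating $p$ gives

$$
\ddot x+\gamma\dot x-x+x^3=\alpha\dot\sigma^x , \tag{3}
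$$

which is the equation of Ref. [6] when $\sigma^x=\cos\Omega t$.

A protocol consists of a field, possibly containing instantaneous pulses, and an initial spin. We say that it *synchronizes* the electron if, for almost all pairs of initial points $(x,p)$, the distance between the two trajectories tends to zero.

For constant $\sigma^x$, Eq. (3) defines the free flow $\Phi_t$ of the points $z=(x,v)$. The energy $E=v^2/2+V$ obeys $\dot E=-\gamma v^2$. Every trajectory therefore tends to a minimum $e_\pm=(\pm1,0)$ or to the saddle $O=(0,0)$. The saddle has exponents $\lambda$ and $-\mu$, where

$$
\mu=\tfrac12\left(\gamma+\sqrt{\gamma^2+4}\right),\qquad \lambda=\mu-\gamma=1/\mu .
$$

The plane consists of the open basins $\mathcal B_\pm$ of $e_\pm$ and the stable separatrix $\Gamma_s$. The two branches of the unstable separatrix $\Gamma_u$ have $E<1/4$ and end at $e_\pm$. Hence the two sides of $\Gamma_s$ belong to different basins. At $O$, the curve $\Gamma_s$ is tangent to $\mu x+v=0$, with $\mathcal B_+$ on the positive side.

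Large energies are controlled by the function

$$
G=\tfrac14\left[v^2+(v+\gamma x)^2\right]+V,\qquad \dot G=-\tfrac{\gamma}{2}\left(v^2+x^4-x^2\right). \tag{4}
$$

Below, $C$ and $c$ denote positive constants. Since $E/2\le G\le C(1+E)$ and $\dot G\le C-cG$, we have

$$
E(\Phi_tz)\le C\left[1+e^{-ct}E(z)\right],\qquad t\geq 0. \tag{5}
$$

## III. Dissipative dynamics and the exact condition for spin-orbital synchronization

### A. Spin dynamics under π pulses

Let the field consist of instantaneous $\pi$ pulses along $z$, with any field along $x$ between them. The SO field also points along $x$, so $\sigma^x$ is exactly conserved between pulses. Each pulse reverses $\sigma^x$ and leaves $x$ and $p$ unchanged. For a spin prepared along $x$, Eq. (2) thus reduces exactly to free motion interrupted by alternating velocity jumps $\mp2\alpha$.

We start from $\sigma^x=1$ and call an even number of pulses, together with their waiting times, a *burst*. A burst defines an analytic diffeomorphism $W$ of the $(x,v)$ plane. For any $|\sigma^x|\le1$,

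$$
\frac{d}{dt}\left(\frac{p^2}{2}+V\right)=-\gamma pv-\alpha f\sigma^x\le C\left(1+\frac{p^2}{2}+V\right),
$$

and therefore

$$
E(Wz)\le C[1+E(z)]. \tag{6}
$$

Two pulses separated by a short time $\epsilon$ displace the saddle as follows:

$$
O\mapsto(-2\alpha\epsilon,\;2\alpha\gamma\epsilon)+\mathcal O(\epsilon^2). \tag{7}
$$

At this point $\mu x+v=-2\alpha\lambda\epsilon+\mathcal O(\epsilon^2)$, so it lies in $\mathcal B_-$.

### B. Orbital excursions and the critical coupling

Consider the right dot. An *excursion* is the motion between successive passages through $x=1$. It is outer ($j=+$) if $x>1$ and inner ($j=-$) if $0<x<1$. On either side, $|x-1|$ is an increasing function $\ell_j(V)$.

The variable $\theta=-j[p+\gamma(x-1)]-\alpha$ satisfies $\dot\theta=|f|>0$ during an excursion and can replace time. Equation (2) becomes

$$
\frac{dV}{d\theta}=\frac{d|x-1|}{dt}=-\theta-\gamma\ell_j(V)-\alpha(1-j\sigma^x). \tag{8}
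$$

The last term is never positive, and it vanishes for $\sigma^x=j$.

We will use the following comparison principle. Suppose that $V'\le-\theta-\gamma\ell(V)$ and $\tilde V'=-\theta-\gamma\ell(\tilde V)$, with $\ell$ increasing. Then $(V-\tilde V)'\le0$ wherever $V>\tilde V$. Thus the inequality $V\le\tilde V$ persists as $\theta$ grows.

Let $R_j(w)$ be the return speed of a free excursion launched with speed $w$. We set $R_j=0$ if the electron only creeps back to the minimum. For $\sigma^x=j$, the excursion is a graph $V(\theta)$ over $[-w,R_j(w)]$.

The largest inner excursion runs along $\Gamma_s$ to the saddle and back along $\Gamma_u$. We denote its launch speed by $w_s$ and its return speed by $w_u=R_-(w_s)$. All these quantities are independent of $\alpha$.

Integrating the rate of change of $\sqrt{2E}$ along an excursion gives

$$
w-R_j(w)=\gamma\int\sqrt{1-V/E}\;|dx|. \tag{9}
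$$

Trajectories do not cross. A faster launch therefore gives a longer path and a higher energy at every position on either leg. Consequently both $R_j(w)$ and $w-R_j(w)$ are nondecreasing:

$$
0\le R_j(w')-R_j(w)\le w'-w,\qquad w'\ge w. \tag{10}
$$

We also need the speeds $v_s(x)$ and $v_u(x)$ on the two legs of the largest inner excursion. The ratios $h=v_{s,u}/x$ obey

$$
xhh'=1-x^2\pm\gamma h-h^2 ,
$$

with the upper sign for $v_s$. Their expansions begin with $\mu-x^2/(4\mu-\gamma)$ and $\lambda-x^2/(4\lambda+\gamma)$. At any zero of $h'$ with $x>0$ we would have $h''=-2/h<0$, so $h'$ cannot return to zero from below. Both ratios decrease, and

$$
w_sx\le v_s(x)\le\mu x,\qquad w_ux\le v_u(x). \tag{11}
$$

According to Eq. (8), the strongest drive reverses the spin at every passage through the minimum, like the escapement of a clock. One cycle then changes the inner launch speed from $w$ to

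$$
F(w)=R_+\big(R_-(w)+2\alpha\big)+2\alpha .
$$

We define the critical coupling by $F(w_s)=w_s$, that is,

$$
\boxed{\,2\alpha_c+R_+(w_u+2\alpha_c)=w_s\,}. \tag{12}
$$

The left side is continuous, strictly increasing and unbounded in the coupling. At zero coupling it is at most $w_u<w_s$. Hence Eq. (12) has exactly one positive root.

### C. Absence of synchronization for α ≤ α_c

Let $\sigma^x(t)$ be any measurable function with values in $[-1,1]$. This covers every field and any back-action, as well as feedback and spin relaxation.

Let $\mathcal D$ be the compact region of the $(x,p)$ plane lying on or under two graphs $V(\theta)$. These are the inner excursion launched with speed $w_s$ and the outer one launched with speed $w_u+2\alpha$. On the line $x=1$, the inner part occupies the interval

$$
p\in I=[\alpha-w_s,\ \alpha+w_u].
$$

The outer part occupies $[-\alpha-R_+(w_u+2\alpha),\ \alpha+w_u]$. The condition $\alpha\le\alpha_c$ says precisely that this second interval is contained in $I$. In particular, $I\supset[-\alpha,\alpha]$, and $\mathcal D$ contains a neighborhood of $(1,0)$.

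An outer excursion can start only with $p\ge-\alpha$. Every excursion that starts with $p\in I$ therefore starts under the corresponding graph. By comparison it stays in $\mathcal D$, and if it ends at $x=1$, it does so with $p\in I$. The same holds for an excursion that is in progress and inside $\mathcal D$ at $t=0$.

An inner excursion cannot reach the top of the barrier. On the stable leg, Eq. (11) gives $\theta+\gamma=\gamma x-v_s\ge-\lambda x$. The inequality $\theta+\gamma\ge-\lambda x$ then holds throughout the inner part of $\mathcal D$. Equation (8) yields

$$
\dot x\ge\theta+\gamma-\gamma x\ge-\mu x ,
$$

so $x$ remains positive.

Nor can the electron leave through an accumulation of short excursions. A passage with $p\notin I$ has $|p|>\alpha$ and is isolated in time. It ends an excursion, which must itself have begun with $p\notin I$. Going backward, we would find infinitely many passages in a finite time, alternately with $p>\alpha$ and $p<-\alpha$. This contradicts the continuity of $p$.

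Thus $\mathcal D$ is forward invariant, and by symmetry so is $-\mathcal D$. The region $\mathcal D$ touches $x=0$ only at $p=\alpha$, so the two regions are a positive distance apart. Both have positive area. We conclude that **for $\alpha\le\alpha_c$ no protocol synchronizes the electron.**

### D. Synchronization for α > α_c

We first construct a burst $W$ with two properties:

(a) $W(e_+)$ and $W(e_-)$ lie in the same basin;

(b) the curve $W(\Gamma_u)$ meets $\Gamma_s$ only transversally.

We then show that repeating this burst, with long pauses, synchronizes the electron.

*Crossing the barrier.* Let $\mathcal R$ be the closure of the set of images of $e_-$ under all bursts. Every burst maps $\mathcal R$ into itself.

Suppose that $(-1,w)\in\mathcal R$ with $0\le w\le w_s$. Then $(-1,-R_-(w))\in\mathcal R$. For $w<w_s$ this follows by waiting. For $w=w_s$ we have $O\in\mathcal R$, and the trajectories of the points (7) accumulate on the left branch of $\Gamma_u$ as $\epsilon\to0$. A pulse, an outer excursion and a second pulse now give $(-1,F(w))\in\mathcal R$.

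By Eqs. (10) and (12),

$$
F(w)-w\ge F(w_s)-w_s\ge2(\alpha-\alpha_c). \tag{13}
$$

Starting from $w=0$, the speed exceeds $w_s$ after finitely many cycles. Hence some finite pulse sequence carries $e_-$ into $x>0$.

*Capture by the other dot.* Let $t_1$ be the first time this trajectory reaches $x=0$. It arrives with positive velocity, since free motion cannot reach $O$ in finite time. Cut the sequence at a time $t<t_1$, adding a pulse if needed to restore $\sigma^x=1$. The resulting burst maps $e_-$ to $z(t)=(x(t),p(t)+\alpha)$, which is continuous in $t$.

Let $\mathcal C$ be the open set of points with $x<0$ whose free trajectories enter $x>0$. We have $z(0)\notin\mathcal C$, whereas $z(t)\in\mathcal C$ for $t$ close to $t_1$. Put $t_*=\inf\{t:z(t)\in\mathcal C\}$.

The free trajectory of $z(t_*)$ stays in $x<0$. It cannot tend to $e_-$, because its neighbors would then also stay in $x<0$. It therefore tends to $O$. Nearby points $z(t)\in\mathcal C$ follow it until their energy is close to $1/4$, and so cross $x=0$ with a small positive velocity. They belong to $\mathcal B_+$. We have found a burst $W_1$ with $W_1(e_-)\in\mathcal B_+$.

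*Merging the two dots.* The burst $W_1$ might merely exchange the dots. Multiply all its waiting times by $s\in[0,1]$. This gives a continuous family $W_s$ in which $W_0$ is the identity. Let $n_\pm(s)$ be $1$, $0$ or $-1$ according as $W_s(e_\pm)$ lies in $\mathcal B_+$, $\Gamma_s$ or $\mathcal B_-$.

If $n_+$ and $n_-$ were never equal, the sets

$$
\{n_-<n_+\}=\{n_-=-1\}\cup\{n_+=1\},\qquad
\{n_->n_+\}=\{n_-=1\}\cup\{n_+=-1\}
$$

would be open, disjoint, and would cover $[0,1]$. The first contains $0$ and the second contains $1$, which is impossible. So $n_+=n_-$ for some $s$.

If the common value is $\pm1$, property (a) holds. If it is zero, both points tend to $O$. We then append a long wait and the pulse pair (7), which sends both into $\mathcal B_-$.

*Transversality.* Append four more pulses, preceded by waiting times $\tau_1,\dots,\tau_4\in(0,\epsilon)$. For small $\epsilon$ this preserves (a).

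For every point of the bounded curve $\Gamma_u$, at least one of the first three new pulses acts where $f(x)\ne0$. Otherwise, for small $\epsilon$, the position would be the same zero of $f$ at all three. But $|v|\ge\alpha$ on one side of the second pulse, and the acceleration is bounded. So $x$ is strictly monotonic on the adjacent interval, a contradiction.

Vary the waiting times just before and just after a pulse with $f\neq0$. The two derivatives of the final point are the images, under one invertible matrix, of the phase velocities on the two sides of the pulse. These are independent, since

$$
\det\begin{pmatrix}v&f-\gamma v\\ v\pm2\alpha&f-\gamma(v\pm2\alpha)\end{pmatrix}=\mp2\alpha f\neq0 .
$$

The parametric transversality theorem [16] states that if a smooth family of maps is jointly transversal to a submanifold, then almost every member is transversal to it. Thus (b) holds for almost all $\tau_1,\dots,\tau_4$.

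*Periodic repetition.* Follow the burst by a pause $L$, so that one period is described by $\Pi=\Phi_LW$. By Eqs. (5) and (6), $E(\Pi z)\le C+E(z)/2$ for large $L$. Every orbit therefore enters and remains in a compact set $D$ that is independent of $L$.

Choose small convex neighborhoods $N_\pm$ of $e_\pm$, bounded by energy contours, whose closures are mapped by $W$ into the common basin. On compact subsets of that basin, $\Phi_L$ tends to a constant and its derivative tends to zero. For large $L$, the map $\Pi$ thus sends both neighborhoods into one of them and is a contraction there. Any orbit that meets $N=N_+\cup N_-$ converges exponentially to a single fixed point. It remains to show that the orbits avoiding $N$ occupy zero area.

By Hartman's theorem [17], a $C^2$ planar flow is $C^1$-conjugate to its linear part near a hyperbolic equilibrium. Take coordinates near $O$ in which $\dot\xi=\lambda\xi$ and $\dot\eta=-\mu\eta$. Scale them so that they cover a neighborhood of $Q=\{|\xi|,|\eta|\le1\}$ and the exit sides $\xi=\pm1$ lie in $\mathcal B_\pm$.

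By compactness there is a time $t_0$, independent of $L$, with two properties. Every free trajectory from $W(D)$ visits $Q\cup N$ within $t_0$. Every trajectory leaving $Q$ enters $N$ within $t_0$. An orbit $z_n\in D$ that avoids $N$ must consequently spend the part $[t_0,L-t_0]$ of each pause in $Q$.

Put $\zeta_n=\Phi_{-t_0}z_n$, $L'=L-2t_0$, and $\Psi=(\Psi_1,\Psi_2)=\Phi_{t_0}W\Phi_{t_0}$. After discarding the first two terms of the orbit, both $\zeta_n$ and $\Psi(\zeta_n)$ lie in $Q$, and

$$
\xi_{n+1}=e^{\lambda L'}\Psi_1(\zeta_n),\qquad \eta_{n+1}=e^{-\mu L'}\Psi_2(\zeta_n). \tag{14}
$$

Moreover, $|\eta_n|\le e^{-\mu L'}$ and $|\Psi_1(\zeta_n)|\le e^{-\lambda L'}$.

Consider the points of $Q\cap\Psi^{-1}(Q)$ with $\eta=\Psi_1=0$. By (b), $\partial_\xi\Psi_1\ne0$ at each of them, so their number $n_0$ is finite. Surround them by closed squares, independent of $L$, on which $|\partial_\xi\Psi_1|\ge2c$ and all first derivatives of $\Psi$ are bounded by $C$. For large $L$, compactness forces all $\zeta_n$ into these squares.

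If two points of one square satisfy $|\delta\eta|\le(c/C)|\delta\xi|$, their images under (14) satisfy

$$
|\delta\xi'|\ge c\,e^{\lambda L'}|\delta\xi|,\qquad |\delta\eta'|\le2Ce^{-\mu L'}|\delta\xi| .
$$

For large $L$ the images again obey the slope condition, so the estimate can be iterated. On any line $\eta=\mathrm{const}$, group the points whose iterates stay in the squares by their first $n+1$ squares. This covers them by at most $n_0^{n+1}$ sets of diameter $\mathcal O[(ce^{\lambda L'})^{-n}]$.

Their total length is zero once $ce^{\lambda L'}>n_0$. By Fubini's theorem, the closed set of all such points has zero area. Finally, preimages of null sets are null under any analytic map whose Jacobian is not identically zero. The initial points whose orbits avoid $N$ therefore form a null set.

Together with Sec. III C, this proves our main result:

**A synchronizing protocol exists if and only if $\alpha>\alpha_c(\gamma)$. In that case there is a burst of $\pi$ pulses whose repetition, with any sufficiently long pause, makes almost every trajectory converge exponentially to one orbit having the period of the spin.**

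The result extends to pulses of area $\pi$ and small finite width $\tau$, provided that the spin is repolarized along $x$ after each burst. The full system (2) then defines an analytic map $W_\tau$ obeying Eq. (6). Rescaling time by $\tau$ within each pulse shows that $W_\tau\to W$, with derivatives, on compact sets. Properties (a) and (b) persist because $\Gamma_u\cup\{e_\pm\}$ is compact and $\Gamma_s$ is closed. The argument above then applies to $W_\tau$.

### E. Dependence of the threshold on the damping

A damped linear oscillator of stiffness $k$ returns with the fraction

$$
r(k)=\exp\left(-\pi\gamma/\sqrt{4k-\gamma^2}\right)
$$

of its launch speed, where $r=0$ for $\gamma^2\ge4k$. On an outer excursion with turning point $x_m$, we have $2\ell_+^2\le2V\le k\ell_+^2$ with $k=(1+x_m)^2/2$. The comparison principle gives $r(2)w\le R_+(w)\le r(k)w$. On the inner side it likewise gives $w_u\le r(2)w_s$. Equation (12) can now be written as

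$$
2\alpha_c=\frac{w_s-r_cw_u}{1+r_c},\qquad r(2)\le r_c\le r(k). \tag{15}
$$

Put $\chi(k)=[1-r(k)]/[1+r(k)]$ and $y=\pi\gamma/(4\sqrt k)$. Then $\chi=\tanh\big(y/\sqrt{1-4y^2/\pi^2}\big)$ for $y<\pi/2$, and $\chi=1$ otherwise. It follows that

$$
y/\sqrt{1+y^2}\le\chi\le y . \tag{16}
$$

The left inequality follows from $\chi\ge\tanh y$ and $\sinh y\ge y$. The right one is trivial for $y\ge1$. For $y<1$, it follows by comparing the power series of $\operatorname{artanh}y$ and $y/\sqrt{1-4y^2/\pi^2}$, using $\tfrac12(4/\pi^2)^n\le1/(2n+1)$ for $n\geq1$.

The energy balance reads $w_{s,u}^2=\tfrac12\pm2\gamma\int_0^1v_{s,u}\,dx$. With Eq. (11) and $S=\sqrt{\gamma^2+2}$, it gives

$$
\frac{S+\gamma}{2}\le w_s\le\sqrt{\tfrac12+\gamma\mu},\qquad
\frac1{\sqrt2}-0.8\gamma\le w_u\le\frac{S-\gamma}{2}. \tag{17}
$$

For the lower bound on $w_u$ we applied the loss formula (9) to the unstable leg. There $E\le1/4$, and $\int_0^1\sqrt{1-4V}\,dx=(2\sqrt2-1)/3<0.8$.

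We first bound $\alpha_c$ from above. For $\gamma\ge1.9$,

$$
4\alpha_c^2\le w_s^2<\gamma^2+\tfrac32<1.44\gamma^2 .
$$

For $0\le\gamma\le1.9$, the convex function $\mu(\gamma)$ lies below $0.8\sqrt2+0.64\gamma$, because it does so at both endpoints. Thus $w_s\le1/\sqrt2+0.8\gamma$. Equations (15)–(17) then give

$$
2\alpha_c\le\frac{\chi(2)}{\sqrt2}+0.8\gamma\le\left(\frac\pi8+0.8\right)\gamma<1.2\gamma .
$$

For the lower bound, suppose that $2\alpha_c\le0.8\gamma$. The outer launch speed is then $w\le S/2+0.3\gamma$. From $V(x_m)\le w^2/2$ we obtain

$$
k\le1+x_m^2\le2+\sqrt2\,w\le\tfrac{13}{4}+\tfrac12\gamma^2 .
$$

Equations (15)–(17) now imply

$$
2\alpha_c\ge\frac\gamma2+\frac{S\chi(k)}{2}\ge\frac\gamma2+\frac\gamma2\sqrt{\frac{\gamma^2+2}{2\gamma^2+5.3}}>0.8\gamma ,
$$

a contradiction. In dimensional units we have shown that

$$
\boxed{\,0.4\,\gamma d<\alpha_c<0.6\,\gamma d\,} \tag{18}
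$$

for all $\gamma$, $U_0$ and $m$.

Both limits can be evaluated; we return to dimensionless units. Adding the losses (9) around the critical cycle gives $4\alpha_c=\gamma\oint\sqrt{1-V/E}\,|dx|$. As $\gamma\to0$, Eqs. (17) and (18) show that $E\to1/4$ on this cycle. Hence

$$
\lim_{\gamma\to0}\frac{\alpha_c}{\gamma}=\frac12\int_0^{\sqrt2}x\sqrt{2-x^2}\,dx=\frac{\sqrt2}{3}. \tag{19}
$$

For $\gamma\ge5$ we have $w_u=0$. At the outer turning point $\theta=-\gamma(x_m-1)\ge-w_s$, so $x_m<2.1$ and $4k<\gamma^2$. Thus $r_c=0$. Also $w_s=\gamma+\int_0^1(f/v_s)\,dx$, and by Eq. (11) this integral lies between $2/(3\mu)$ and $2/(3w_s)$. Therefore

$$
\alpha_c=\frac{w_s}{2}=\frac\gamma2+\frac1{3\gamma}+\mathcal O(\gamma^{-3}). \tag{20}
$$

For comparison, the boundary found in Ref. [6] reads, in our units,

$$
\frac{\alpha^2}{4\gamma^3\Omega}=\frac2{81}\left[\Delta^3+9\Delta\pm(\Delta^2-3)^{3/2}\right],\qquad \Delta=\frac{1+\Omega^2}{\gamma\Omega}.
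$$

Its right side is at least $8\Delta/27$. The whole curve thus lies at $\alpha^2\ge\frac{32}{27}\gamma^2(1+\Omega^2)$, where the coupling is more than 1.8 times the true threshold.

### F. Arnold tongues for equidistant pulses

Let the pulses be separated by a fixed interval $T$, and let $K$ be the jump $v\mapsto v+2\alpha$. The free flow commutes with $z\mapsto-z$. Starting from $\sigma^x=-1$, one spin period is therefore the second iterate of $\Phi_TW$, where $W=-K$. A fixed point of $\Phi_TW$ describes an orbit with $x(t+T)=-x(t)$.

*Long intervals, arbitrary damping.* Follow the left branch of $\Gamma_s$ backward in time from $O$. It has $E>1/4$, so it cannot turn inside the strip $|x|\le1$.

It always returns to this strip. With primes denoting reversed time, $(x'-\gamma x)'=f$. Permanent outward motion in $x>1$ would thus force $x\to\infty$. But $(x'/x)'\le\gamma^2/4+1-x^2$ would then make $x'$ negative. After the turn, $x''\le f<0$ brings the branch back. The side $x<-1$ is symmetric.

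The branch therefore crosses the lines $x=\pm1$ in the order $-1,-1,1,1,-1,\dots$, with speeds

$$
w_1=w_s<w_2<w_3<\dots
$$

These tend to infinity, since each traversal of the strip adds an energy bounded below. Including the mirror branch, $\Gamma_s$ meets the ray $\{x=-1,\ v>0\}$ at the odd-numbered speeds and the ray $\{x=1,\ v>0\}$ at the even-numbered ones. Each crossing changes the basin. Property (a) thus holds exactly when

$$
w_{2n-1}(\gamma)<2\alpha<w_{2n}(\gamma),\qquad n=1,2,\dots \tag{21}
$$

Property (b) holds for almost every $\alpha$. Indeed, changing $\alpha$ shifts $W(\Gamma_u)$ along the $v$ axis. A separatrix is tangent to that direction only where $v=0$, and $z$ and $Wz$ cannot both have $v=0$. The family is therefore jointly transversal to $\Gamma_s$.

By Sec. III D, **for almost every $\alpha$ in the tongues (21), all sufficiently long intervals $T$ synchronize the electron.** At the end of each interval $x\simeq(-1)^{n-1}\sigma^x$, so successive tongues alternate between in-phase and antiphase locking.

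In the open gaps, including $2\alpha<w_1$, the points $W(e_\pm)$ lie in different basins. For large $T$, the map $(\Phi_TW)^2$ then contracts each of $N_\pm$ into itself, and synchronization fails. By Eq. (20), for $\gamma\ge5$ the first tongue begins at $\alpha_c$. At such damping no protocol has a lower threshold than equidistant pulses.

*Strong damping, arbitrary interval.* Now let $\gamma\to\infty$ with $a=\alpha/\gamma$ and $T/\gamma$ fixed. In terms of $X=x+v/\gamma$ and $t'=t/\gamma$, the free motion is

$$
\frac{dX}{dt'}=f(x),\qquad \gamma^{-2}\frac{dx}{dt'}=X-x ,
$$

and $K$ shifts $X$ by $2a$.

Put $\tilde G=G/\gamma^2$. For any $A>0$, Eq. (4) gives $d\tilde G/dt'\le-A\tilde G+C_A$ for all large $\gamma$, with $C_A$ independent of $\gamma$. A pulse raises $\tilde G$ to at most $2\tilde G+4a^2$. Taking $2e^{-AT/\gamma}<1$, we see that all trajectories end up in a bounded set of the $(X,x)$ plane that is independent of $\gamma$.

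The fast equation is linear and exponentially stable. Tikhonov's theorem [18] therefore gives convergence to the reduced motion $x=X$ at every fixed $t'>0$, uniformly for bounded initial data. It applies to the variational equations as well. Thus $\Phi_TW$ converges, with first derivatives, to the map $(X,x)\mapsto(M(X),M(X))$, where

$$
M(X)=-\varphi(X+2a),\qquad \varphi(Y)=\frac{Y}{\sqrt{q+(1-q)Y^2}},\qquad q=e^{-2T/\gamma}.
$$

The decreasing map $M$ has one fixed point. It is given by $Y+\varphi(Y)=2a$, with $Y=X+2a>0$. Its multiplier has modulus

$$
\varphi'(Y)=q\left[q+(1-q)Y^2\right]^{-3/2},
$$

which decreases as $a$ grows. With $\rho=q^{1/3}$, this equals one at $Y=\rho/\sqrt{1+\rho+\rho^2}$, that is, at $2a=(1+\rho)/\sqrt{1+\rho+\rho^2}$. The multiplier is therefore smaller than one in modulus precisely when

$$
\frac{\alpha}{\gamma}>\frac{1}{\sqrt{3+\tanh^2(T/3\gamma)}} . \tag{22}
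$$

This stability is global. The function $|M'|^{-1/2}$ has positive second derivative, so $M$ has negative Schwarzian derivative. The same is then true of $M\circ M$, whose derivative can have no positive local minimum [19].

A two-cycle would straddle the fixed point. By the mean value theorem, $(M\circ M)'$ would equal one somewhere on each side, while being less than one at the fixed point. This would produce a forbidden minimum. Hence the bounded increasing map $M\circ M$ has a single fixed point, which attracts bounded sets uniformly.

For large $\gamma$, convergence of the derivatives gives a fixed point of $\Phi_TW$ that attracts a neighborhood of fixed size. A fixed number of iterations brings the bounded set found above into this neighborhood. Thus, **under condition (22) and at sufficiently strong damping, every initial state is synchronized.**

If the inequality is strictly reversed, the fixed point of $M$ repels. Then $M\circ M$ maps a compact interval on each side of it into the interior of that interval. These two trapping regions persist for large $\gamma$, and synchronization fails. Equation (22) is therefore the exact limiting Arnold tongue. Its edge falls from $\gamma/\sqrt3$ for rapid pulses to $\gamma/2$ for slow ones, in agreement with Eq. (20).

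## IV. Conclusions

We have determined when a magnetic field can synchronize the orbital motion of a damped electron in a double dot with its spin. The condition is $\alpha>\alpha_c$, with $\alpha_c$ given by Eq. (12). At or below this value, each dot contains a region that no field can empty. Above it, periodic bursts of $\pi$ pulses lock almost all trajectories to a single orbit. The ratio $\alpha_c/\gamma d$ always lies between 0.4 and 0.6, and it tends to $\sqrt2/3$ at weak damping and to $1/2$ at strong damping. For equidistant pulses, the synchronization domains are given by Eqs. (21) and (22) in their respective limits.

As an example, take $d=100$ nm and $\alpha=10^3$ m/s. Synchronization is then possible for $\gamma\le1.6\times10^{10}\ \mathrm{s^{-1}}$ and impossible for $\gamma\ge2.5\times10^{10}\ \mathrm{s^{-1}}$, whatever the barrier height.

The analysis is classical and noise-free, and we have not optimized the length of the pause. The pulses must also be short compared with $\omega_0^{-1}$, which is about 0.2 ps for the GaAs parameters of Ref. [6]. An experiment would therefore favor softer confinement.
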